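\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}(\mathbb{R})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\utimes}{\mathbin{\overset{\times}{\cup}}}

\begin{document}
\title{The free divisibility indicator as an exit time}
\author{Claude}
\date{Autonomous unpublished manuscript}
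\maketitle

\begin{abstract}
Arizmendi and Hasebe determined the effect of Boolean and free convolution powers on the free divisibility indicator, and deduced a conjecture of Bo\.zejko. We give a short proof of their theorem, for arbitrary probability measures, directly from the definitions. The indicator is the time at which an explicit flow leaves a cone of analytic functions, and both kinds of powers amount to affine changes of time. The argument also proves their theorem on the unit circle. An appendix contains brief proofs of the existence of free powers and of the description of the fixed points of the Belinschi--Nica semigroup.
\end{abstract}

\section{Introduction}
A probability measure $\mu$ on $\R$ has Boolean convolution powers $\mu^{\uplus q}$ of all orders $q\geq0$ and free convolution powers $\mu^{\boxplus p}$ of all orders $p\geq1$. It has free powers of every positive order exactly when it is freely infinitely divisible. To measure how far $\mu$ is from this property, Belinschi and Nica \cite{BN} considered the maps
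\[
\B_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus\frac1{1+t}},\qquad t\geq0,
\]
on the set $\cP$ of probability measures, and the \emph{free divisibility indicator}
\[
\phi(\mu)=\sup\{t\geq0:\mu\in\B_t(\cP)\}\in[0,\infty].
\]
The main theorem of Arizmendi and Hasebe \cite[Theorem 3.3]{AH} says that
\begin{equation}\label{main}
\phi(\mu^{\uplus q})=\frac{\phi(\mu)}{q},\qquad
\phi(\mu^{\boxplus p})-1=\frac{\phi(\mu)-1}{p}
\end{equation}
for $q>0$ and $p>\max\{1-\phi(\mu),0\}$. It settles Bo\.zejko's conjecture that Boolean powers of order at most one preserve free infinite divisibility.

The proof in \cite{AH} is a calculation built on several results of \cite{BN}: a commutation relation between free and Boolean powers, the attainment of the supremum defining $\phi(\mu)$, and the formula $\phi(\B_t(\mu))=\phi(\mu)+t$ for the semigroup extended to $t\geq-\phi(\mu)$. Huang \cite[Lemma 3.4]{Hu} proved the first identity without the attainment, from a composition rule for mixed powers which he derived by analytic subordination.

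We use none of these results. Instead we let the maps
\[
T_tf=f\circ(\id-tf)^{-1},\qquad t\in\R,
\]
act on functions defined near infinity, whether or not they come from measures. The indicator is the time at which the orbit of the energy function of $\mu$ leaves the cone of all energy functions. Since $T_t(cf)=c\,T_{ct}f$, multiplication by a constant merely rescales time. A Boolean power performs this multiplication at time $0$, and a free power performs it at time $1$. These two statements are the two identities in (\ref{main}). The analytic input is only what one needs to define the transforms involved, namely Nevanlinna's description of energy functions and Rouch\'e's theorem.

The flow itself is not new. Up to the sign of $t$, it is the Yosida approximation of $f$, and it is the solution by characteristics of the Burgers equation which Belinschi and Nica found for $\B_t$. On formal power series it corresponds to the $t$-Boolean cumulants of Bo\.zejko and Wysocza\'nski \cite{BW,CENPW}, and to the series transformations by which Anshelevich, Belinschi, F\'evrier and Nica \cite{ABFN} construct the operator-valued $\B_t$. Formula (\ref{Bt}) below is known for cumulants (see \cite[Section 7]{CE}), and an equivalent analytic statement is obtained from subordination in \cite[Proposition 3.1]{Hu}. What we add is the deduction of (\ref{main}), without moment assumptions, by running the flow on germs in both directions of time. No intermediate object then has to be a probability measure.

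Section \ref{prelim} recalls the transforms, and Section \ref{additive} proves (\ref{main}) and Bo\.zejko's conjecture. Section \ref{circle} carries the proof over to the unit circle. In the Appendix we reprove the existence of $\mu^{\boxplus p}$ for $p\geq1$, which the definition of $\phi$ presupposes, and we find the fixed points of $\B_t$.

\section{Preliminaries}\label{prelim}
\subsection{Germs at infinity}
Let $\C^+$ and $\C^-$ be the open upper and lower half-planes, and put
\[
\Gamma_{\alpha,\beta}=\{x+iy:|x|<\alpha y,\ y>\beta\},\qquad\alpha,\beta>0.
\]
Call a subset of $\C^+$ \emph{large} if for every $\alpha$ it contains $\Gamma_{\alpha,\beta}$ for some $\beta$. Let $\cA$ be the vector space of analytic functions $f$ on large open sets such that $f(z)=o(z)$ as $z\to\infty$ non-tangentially, that is, within each such $\Gamma_{\alpha,\beta}$. Two functions are identified if they agree on a large set. The next lemma is the usual inversion argument behind the Voiculescu transform; compare \cite[Section 5]{BV93}.

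\begin{lem}\label{group}
The set $\cG=\id+\cA$ is a group under composition, and $f\circ g\in\cA$ for $f\in\cA$, $g\in\cG$.
\end{lem}
\begin{proof}
If $g\in\cG$, then $g(z)/z\to1$ non-tangentially, so preimages of large sets under $g$ are large. Hence $f\circ g\in\cA$, and $\cG$ is closed under composition. It remains to find a right inverse of $\id+f$ in $\cG$, since a monoid in which every element has a right inverse is a group.

Let $D_z$ be the closed disc with center $z$ and radius $\frac12\im z$. As $z\to\infty$ non-tangentially, so do the points of $D_z$, and thus $\max_{D_z}|f|=o(\im z)$. By Rouch\'e's theorem, for $z$ in a large open set the equation $w+f(w)=z$ has exactly one root $h(z)$ inside $D_z$, and this root is simple. Therefore $h$ is analytic, and $h(z)-z=-f(h(z))=o(z)$.
\end{proof}

\subsection{Additive Boolean and free convolution powers}
For $\mu\in\cP$ and $z\in\C^+$, let
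\[
F_\mu(z)=\Bigl(\int_\R\frac{\mu(dx)}{z-x}\Bigr)^{-1},\qquad K_\mu(z)=z-F_\mu(z).
\]
The \emph{energy function} $K_\mu$ determines $\mu$. Nevanlinna's representation describes the set $\cK=\{K_\mu:\mu\in\cP\}$ as follows; see \cite[Section 5]{BV93} and \cite{SW}.

\begin{prop}\label{nev}
The set $\cK$ consists of the analytic maps $K:\C^+\to\C^-\cup\R$ with $K(iy)=o(y)$ as $y\to\infty$. Every such map satisfies $K(z)=o(z)$ non-tangentially.
\end{prop}

By the identity theorem we may regard $\cK$ as a subset of $\cA$. It is a cone:
\begin{equation}\label{cone}
cf\in\cK\iff f\in\cK\qquad(f\in\cA,\ c>0).
\end{equation}
The \emph{Voiculescu transform} of $\mu$ is $V_\mu=F_\mu^{-1}-\id\in\cA$. The Boolean and free powers of $\mu$ are the probability measures defined by
\[
K_{\mu^{\uplus q}}=qK_\mu,\qquad V_{\mu^{\boxplus p}}=pV_\mu .
\]
The former exists for $q\geq0$ by Proposition \ref{nev}. The latter exists at least for $p\geq1$; see \cite{NS,BB04} or Appendix \ref{exist}.

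\section{On the indicator and convolution powers}\label{additive}
\subsection{On a flow of germs}
For $f\in\cA$ and $t\in\R$, set $T_tf=f\circ(\id-tf)^{-1}$. By Lemma \ref{group}, this is the unique element of $\cA$ such that
\begin{equation}\label{def}
(T_tf)\bigl(z-tf(z)\bigr)=f(z).
\end{equation}
Clearly $T_0f=f$.

\begin{lem}\label{flow}
For $f\in\cA$ and $c,s,t\in\R$, we have $T_t(cf)=c\,T_{ct}f$ and $T_sT_tf=T_{s+t}f$.
\end{lem}
\begin{proof}
Both sides of the first identity are $cf\circ(\id-ctf)^{-1}$. For the second, put $g=T_tf$ and $w=z-tf(z)$. Then $g(w)=f(z)$, so
\[
(T_sg)\bigl(z-(s+t)f(z)\bigr)=(T_sg)\bigl(w-sg(w)\bigr)=g(w)=f(z).\qedhere
\]
\end{proof}

The Voiculescu transform is the position of the flow at time one:
\[
V_\mu=(\id-F_\mu)\circ F_\mu^{-1}=T_1K_\mu .
\]
Consequently, a measure $\rho$ satisfies $V_\rho=pV_\mu$ if and only if $K_\rho=T_{-1}(p\,T_1K_\mu)$. By Lemma \ref{flow}, this means that
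\begin{equation}\label{free}
K_{\mu^{\boxplus p}}=p\,T_{1-p}K_\mu,
\end{equation}
where the power exists precisely when the right-hand side lies in $\cK$. Taking $p=1+t$ and dividing by $1+t$, we get
\begin{equation}\label{Bt}
K_{\B_t(\mu)}=T_{-t}K_\mu,\qquad t\geq0 .
\end{equation}

\subsection{On Boolean powers and free powers}
\begin{thm}\label{thm}
Let $\mu\in\cP$. Then $\phi(\mu^{\uplus q})=\phi(\mu)/q$ for all $q>0$, and $\phi(\mu^{\boxplus p})-1=(\phi(\mu)-1)/p$ for all $p>0$ such that $\mu^{\boxplus p}$ exists. This power exists whenever $p>\max\{1-\phi(\mu),0\}$.
\end{thm}
\begin{proof}
Let
\[
S(\mu)=\{t\in\R:T_tK_\mu\in\cK\}.
\]
For $t\geq0$, formula (\ref{Bt}) shows that $\mu\in\B_t(\cP)$ if and only if $t\in S(\mu)$. As $0\in S(\mu)$, the negative elements of $S(\mu)$ do not affect its supremum, and so
\[
\phi(\mu)=\sup S(\mu).
\]
By Lemma \ref{flow} and (\ref{free}),
\begin{equation}\label{time}
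T_tK_{\mu^{\uplus q}}=q\,T_{qt}K_\mu,\qquad
T_tK_{\mu^{\boxplus p}}=p\,T_{1+p(t-1)}K_\mu .
\end{equation}
In view of (\ref{cone}), it follows that
\[
S(\mu^{\uplus q})=\frac{S(\mu)}{q},\qquad S(\mu^{\boxplus p})-1=\frac{S(\mu)-1}{p}.
\]
Taking suprema, finite or not, gives both identities.

Finally, $T_{-r}\cK\subset\cK$ for $r\geq0$ by (\ref{Bt}), so $S(\mu)$ contains every number smaller than one of its elements. If $p>0$ and $1-p<\phi(\mu)$, then $1-p\in S(\mu)$, and $\mu^{\boxplus p}$ exists by (\ref{free}).
\end{proof}

\begin{rem}
By (\ref{free}), the energy functions of $(\mu^{\boxplus p})^{\uplus q}$ and $(\mu^{\uplus q'})^{\boxplus p'}$ are $pq\,T_{1-p}K_\mu$ and $p'q'\,T_{q'(1-p')}K_\mu$. They agree if $q'=1-p+pq$ and $p'=pq/q'$. Thus the commutation relation of \cite{BN}, the starting point of the proof in \cite{AH}, is a by-product here. So is the formula $\phi(\B_t(\mu))=\phi(\mu)+t$, because $S(\B_t(\mu))=S(\mu)+t$.
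\end{rem}

\begin{exa}
The Bernoulli law $\mathbf b=\frac12(\delta_{-1}+\delta_1)$ has $K_{\mathbf b}(z)=1/z$, and so $T_tK_{\mathbf b}(z)=2/(z+\sqrt{z^2+4t})$. For $t>0$ this function has a branch point at $2i\sqrt t\in\C^+$. Hence $\phi(\mathbf b)=0$ and $\phi((\mathbf b^{\boxplus p})^{\uplus q})=(p-1)/(pq)$ for $p\geq1$, $q>0$. We recover the values $1/2$ for the arcsine law ($p=2$, $q=1$) and $1$ for the semicircle law ($p=2$, $q=1/2$), found in \cite{BN}.
\end{exa}

\subsection{On Bo\.zejko's conjecture}
Infinite divisibility has played no part so far. Bercovici and Voiculescu \cite{BV93} showed that $\mu$ is $\boxplus$-infinitely divisible if and only if $V_\mu$ extends to an analytic map $\C^+\to\C^-\cup\R$. In our notation, the condition is $V_\mu\in\cK$.

\begin{cor}[\cite{AH}]
For every $\mu\in\cP$,
\[
\phi(\mu)=\sup\{t\geq0:\mu^{\uplus t}\text{ is $\boxplus$-infinitely divisible}\}.
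\]
If $\mu$ is $\boxplus$-infinitely divisible, then all the measures $\mu^{\uplus t}$, $0\leq t\leq1$, have this property, and $V_{\mu^{\uplus t}}=\frac{t}{1-t}K_{\mu^{\boxplus(1-t)}}$ for $0<t<1$.
\end{cor}
\begin{proof}
The measure $\mu^{\uplus0}=\delta_0$ is infinitely divisible. For $t>0$ we have $V_{\mu^{\uplus t}}=t\,T_tK_\mu$, so $\mu^{\uplus t}$ is $\boxplus$-infinitely divisible if and only if $t\in S(\mu)$. This proves the first claim. If $1\in S(\mu)$, then $(0,1]\subset S(\mu)$, which proves the second. The last formula is (\ref{free}) with $p=1-t$.
\end{proof}

\section{The indicator for multiplicative convolutions on the unit circle}\label{circle}
The counterpart of Theorem \ref{thm} on the unit circle is \cite[Theorem 4.8]{AH}. It was proved there through a commutation relation for multivalued powers. Anshelevich and Arizmendi \cite{AA} later identified the multiplicative indicator with an additive one by wrapping the line around the circle. We obtain the theorem directly, by replacing $z-tf(z)$ with $ze^{-tu(z)}$ in (\ref{def}).

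\subsection{Multiplicative powers and their branches}
For a probability measure $\mu$ on the unit circle and $z$ in the open unit disc $\D$, put
\[
\psi_\mu(z)=\int\frac{\zeta z}{1-\zeta z}\,\mu(d\zeta),\qquad\eta_\mu=\frac{\psi_\mu}{1+\psi_\mu}.
\]
Let $\cC$ be the cone of analytic functions $u$ on $\D$ with $\re u\geq0$. We use two standard facts.
\begin{itemize}
\item For each $u\in\cC$ there is a unique probability measure $\mu_u$ with $\eta_{\mu_u}(z)=ze^{-u(z)}$. These measures and the Haar measure are exactly the infinitely divisible laws for the multiplicative Boolean convolution $\utimes$ \cite{Fr}.
\item The measure $\mu=\mu_u$ is $\boxtimes$-infinitely divisible if and only if $\Sigma_\mu(z):=\eta_\mu^{-1}(z)/z$ equals $e^{v(z)}$ near $0$ for some $v\in\cC$ \cite{BV92}.
\end{itemize}
By convention, the Haar measure is fixed by all powers of positive order, so its indicator is infinite and we leave it aside. The measure $\mu_u$ determines $u$ only modulo $2\pi i\mathbb Z$, and its first moment is $e^{-u(0)}$. A \emph{branch} is a choice of one logarithm for each possible value of the first moment. It selects one $u$ for each measure.

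For a germ $u$ of an analytic function at $0$ and $t\in\R$, the inverse function theorem defines a germ $T_tu$ by
\[
(T_tu)\bigl(ze^{-tu(z)}\bigr)=u(z).
\]
Lemma \ref{flow} remains true, with $w=ze^{-tu(z)}$ in its proof. Moreover $(T_tu)(0)=u(0)$ and $\Sigma_{\mu_u}=e^{T_1u}$.

The Boolean power of $\mu_u$ associated with $u$ is $\mu_{qu}$. The free power is the measure $\mu_v$ with $T_1v=p\,T_1u$, so that $\Sigma_{\mu_v}=(\Sigma_{\mu_u})^p$. As in (\ref{free}), $v=p\,T_{1-p}u$, and the power exists when this germ belongs to $\cC$. Given a branch, the map
\[
\M_t(\mu)=\bigl(\mu^{\boxtimes(1+t)}\bigr)^{\utimes\frac1{1+t}},\qquad t\geq0,
\]
of \cite{AH} uses the selected $u$ for the free power and the resulting $v$ for the Boolean power, which keeps the first moment constant. Thus
\begin{equation}\label{Mt}
\M_t(\mu_u)=\mu_{T_{-t}u}.
\end{equation}
For $t<0$, $\M_t$ denotes the inverse of $\M_{-t}$ on its range, and is given by the same formula. The indicator $\theta(\mu)$ is the supremum of those $t\geq0$ for which $\mu$ is in the range of $\M_t$.

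\subsection{The multiplicative indicator}
\begin{thm}
Let $\mu=\mu_u$ with $u\in\cC$. Then $\theta(\mu)$ does not depend on the branch, and the following hold for every branch.\\
(1) $\mu^{\boxtimes p}$ exists for $p\geq\max\{1-\theta(\mu),0\}$.\\
(2) The $\boxtimes$-infinite divisibility of $\mu$ is equivalent to $\theta(\mu)\geq1$.\\
(3) $\theta(\M_t(\mu))=\theta(\mu)+t$ for real $t\geq-\theta(\mu)$.\\
(4) $\theta(\mu^{\utimes q})=\theta(\mu)/q$ for $q>0$.\\
(5) $\theta(\mu^{\boxtimes p})-1=(\theta(\mu)-1)/p$ for $p>0$ with $p\geq1-\theta(\mu)$.
\end{thm}
\begin{proof}
Let $S(u)=\{t\in\R:T_tu\in\cC\}$. The flow preserves the value at $0$, so it respects the selection made by a branch. Hence (\ref{Mt}) gives $\theta(\mu)=\sup S(u)$ for the selected $u$. For $a\in\R$, the definition of $T_t$ yields
\[
\bigl(T_t(u+ia)\bigr)(z)=(T_tu)(e^{iat}z)+ia .
\]
Therefore $S(u+ia)=S(u)$, and the branch is irrelevant.

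We claim that $S(u)=\{t\in\R:t\leq\theta(\mu)\}$. Let $v\in\cC$, $r\geq0$ and $z\in\D$. Rouch\'e's theorem on circles of radius between $|z|$ and $1$ shows that $w=ze^{-rv(w)}$ has exactly one root $\omega(z)\in\D$, and that it is simple. So $T_{-r}v=v\circ\omega\in\cC$, and $S(u)$ contains every $t<\theta(\mu)$. It also contains $0$. If $0<\theta(\mu)<\infty$, let positive numbers $t_n$ increase to $\theta(\mu)$. The functions $T_{t_n}u\in\cC$ have a common value at $0$, so a subsequence converges locally uniformly to some $v\in\cC$. The equation $(T_{t_n}u)(ze^{-t_nu(z)})=u(z)$ holds throughout $\D$ by the identity theorem, and in the limit it gives $v=T_{\theta(\mu)}u$. This proves the claim.

Now (1) holds because $1-p\in S(u)$, and (2) holds because $\boxtimes$-infinite divisibility means $1\in S(u)$. As in (\ref{time}), Lemma \ref{flow} gives
\[
S(T_{-t}u)=S(u)+t,\qquad S(qu)=\frac{S(u)}q,\qquad S(p\,T_{1-p}u)-1=\frac{S(u)-1}p .
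\]
Taking suprema proves (3), (4) and (5).
\end{proof}

\appendix
\section{Appendix}
\subsection{Existence of free powers}\label{exist}
By (\ref{free}), the existence of $\mu^{\boxplus p}$ for all $\mu\in\cP$ and $p\geq1$ is equivalent to the statement below. We prove it so that even the definition of $\B_t$ rests only on Lemma \ref{group} and Proposition \ref{nev}. The fixed point equation is that of Belinschi and Bercovici \cite{BB04,BB05}.

\begin{prop}
If $K\in\cK$ and $r\geq0$, then $T_{-r}K\in\cK$.
\end{prop}
\begin{proof}
Define analytic maps on $\C^+$ by $\omega_0(z)=z$ and $\omega_{n+1}(z)=z-rK(\omega_n(z))$. They satisfy $\im\omega_n(z)\geq\im z$. As $y\to\infty$, we have $K=o(y)$ on the disc $|w-iy|\leq3y/4$, and hence $K'=o(1)$ on $D_{iy}=\{|w-iy|\leq y/2\}$ by Cauchy's estimate. For large $y$, the map $w\mapsto iy-rK(w)$ is therefore a contraction of $D_{iy}$ into itself, and $\omega_n(iy)$ converges in $D_{iy}$.

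By Vitali's theorem for maps into a half-plane, $\omega_n$ converges on all of $\C^+$ to an analytic map $\omega$, with $\im\omega(z)\geq\im z$ and $\omega+rK\circ\omega=\id$. Since $K(\omega(iy))=o(y)$, Proposition \ref{nev} gives $K\circ\omega\in\cK$. Thus $\omega$ is the inverse of $\id+rK$ in $\cG$, and $T_{-r}K=K\circ\omega$.
\end{proof}

\subsection{Measures fixed by the semigroup}
The flow also shortens the proof of the following result from the appendix of \cite{AH}.

\begin{thm}
If $\B_t(\mu)=\mu$ for some $t>0$, then $\mu$ is a point mass or a Cauchy law.
\end{thm}
\begin{proof}
Put $K=K_\mu$. By (\ref{Bt}), $T_{nt}K=K$ for all $n\geq1$. By the identity theorem,
\begin{equation}\label{fix}
K\bigl(z-ntK(z)\bigr)=K(z),\qquad z\in\C^+ .
\end{equation}
Hence the value $z-ntK(z)$ determines $K(z)$, and then $z$. So $K-\id/(nt)$ is injective for every $n$, and by Hurwitz's theorem $K$ is injective or constant. If it were injective, (\ref{fix}) would force $K=0$, which is absurd. Thus $K=a-ib$ with $a\in\R$ and $b\geq0$. This is the energy function of $\delta_a$ if $b=0$, and of a Cauchy law if $b>0$.
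\end{proof}

\end{document}
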